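\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\ind}{\!\uparrow}
\newcommand{\res}{\!\downarrow}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bet}{{\boldsymbol\eta}}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title[Induced characters with bounded multiplicities]{Induced characters of symmetric groups with bounded multiplicities}
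\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the families of pairs $(G,\rho)$, where $G\leq S_n$ and $\rho$ is an irreducible character of $G$, for which the multiplicities in $\rho\ind^{S_n}$ are bounded. This includes classifications of the products and plethysms of Schur functions with bounded coefficients. We show that a subgroup at distance $d$ from an explicit list forces multiplicities of order at least $\sqrt d$, and that the square root is best possible. We also classify the subgroups which admit quasi-polynomial multiplicities, and the transitive subgroups which admit polynomial multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a subgroup of $S_n$ and $\rho$ an ordinary character of $G$. Put
\[
M(\rho)=\max_{\lambda\vdash n}\,\langle \rho\ind^{S_n},\chi^\lambda\rangle
\qquad\text{and}\qquad
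M(G)=\min_\rho M(\rho).
\]
The minimum is attained at an irreducible character, and $M(G)\leq M(H)$ whenever $H\leq G$. For $n\geq 66$, Turek \cite{Tur23} found all $G$ with $M(G)=1$. For most of these groups and large $n$ he also found all irreducible $\rho$ with $M(\rho)=1$. In this paper we replace $1$ with an arbitrary bound, which may even grow with $n$, and we allow every subgroup and every character.

Subgroups of $S_n$ are considered up to conjugacy. We write $H^+$ for the group of even permutations in a permutation group $H$. We let $B_h=S_2\wr S_h\leq S_{2h}$ and denote its derived subgroup, of index at most $4$, by $B_h^\circ$.

\begin{definition}\label{def:defect}
A subgroup $G\leq S_n$ is of \emph{matching type} if it contains $(B_h\times S_k)^+$ with $2h+k=n$, or $B_h^\circ$ with $h=\lfloor n/2\rfloor$. The \emph{defect} $\dft(G)$ is $0$ if $G$ is of matching type. Otherwise it is the least value of $n-a-b-c-d$ over all $a,b,c,d\geq0$ such that $G$ contains
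\[
H_{a,b,c,d}=(S_a\times S_b)^+\times(S_c\times S_d)^+ .
\]
\end{definition}

The first main theorem concerns subgroups.

\begin{theorem}\label{thm:groups}
There is an absolute constant $\varepsilon>0$ such that every $G\leq S_n$ satisfies
\[
\varepsilon\sqrt{\dft(G)}\leq M(G)\leq(\dft(G)+4)!\,.
\]
In particular, $M(G)$ is bounded on a family of subgroups if and only if the defect is bounded.
\end{theorem}

The square root is attained by $A_m\wr S_3$ for square $m$; see Example~\ref{ex:sharp}. Groups such as $S_m\wr S_4$, which have no counterpart in the multiplicity-free classification, have defect $0$.

To classify the characters we need two more definitions. For a tuple of partitions $\bmu=(\mu^1,\dots,\mu^r)$ let $s_\bmu=s_{\mu^1}\cdots s_{\mu^r}$, and call $\bmu$ \emph{multiplicity-free} if $s_\bmu$ is. Empty entries are always discarded. The multiplicity-free tuples were listed by Stembridge; see Theorem~\ref{thm:Stem}.

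\begin{definition}\label{def:tame}
A tuple $\bmu$ is \emph{$D$-tame} if, after reordering, one of the following holds:
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item $\bmu$ is multiplicity-free;
\item $|\mu^2|+\dots+|\mu^r|\leq D$;
\item there are rectangular partitions $R_1\subseteq\mu^1$ and $R_2\subseteq\mu^2$ which together contain all but at most $D$ boxes of $\bmu$;
\item $r=2$, and $\mu^1,\mu^2$ arise from two rectangles by removing at most $D$ boxes in total;
\item $\mu^1$ has at most $D$ distinct parts, no other entry contains the box $(D+1,D+1)$, and $\bmu$ can be made multiplicity-free both by deleting at most $D$ rows and by deleting at most $D$ columns.
\end{enumerate}
\end{definition}

The irreducible characters $\psi^{\alpha,\beta}$ of $B_h$ are indexed by pairs of partitions of total size $h$, in such a way that $\psi^{\alpha,\beta}\ind^{S_{2h}}$ corresponds to
\[
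F_{\alpha,\beta}=(s_\alpha\circ s_{(2)})(s_\beta\circ s_{(1^2)}).
\]

\begin{definition}\label{def:label}
\leavevmode
\begin{enumerate}
\item Suppose that $\{1,\dots,n\}=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_r$ and that $G$ permutes the sets $\Omega_1,\dots,\Omega_r$. Let $Y=\prod_{i\geq1}\Sym(\Omega_i)$. A \emph{label} of $\rho$ is a tuple $\bmu$ with $\mu^i\vdash|\Omega_i|$ such that $\rho$ and $\chi^{\mu^1}\boxtimes\dots\boxtimes\chi^{\mu^r}$ have a common constituent on $G\cap Y$.
\item The character $\psi^{\alpha,\beta}\boxtimes\chi^\mu$ of $B_h\times S_k$, where $h\geq 2$, is a \emph{matching character} if $(\alpha,\beta,\mu)$ or $(\beta,\alpha,\mu')$ is one of
\[
((h),\varnothing,(1^k)),\quad ((1^h),\varnothing,\varnothing),\quad ((1^h),\varnothing,(1)),\quad((h-1),(1),\varnothing).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pairs}
Consider a family of pairs $(G,\rho)$, where $G\leq S_n$, the character $\rho$ is irreducible and $n$ may vary. Then $M(\rho)$ is bounded on the family if and only if there is $D$ such that each pair satisfies one of the following.
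\begin{enumerate}
\item There is a decomposition as in Definition~\ref{def:label}(i), with $r\leq4$ and $|\Omega_0|\leq D$, such that $G$ contains $\prod_{i\geq1}\Alt(\Omega_i)$ and every label of $\rho$, followed by $|\Omega_0|$ copies of $(1)$, is $D$-tame.
\item $G$ has index at most $4$ in $B_h\times S_k$, where $2h+k=n$, and $\rho\ind^{B_h\times S_k}$ is a sum of matching characters.
\end{enumerate}
If $M(\rho)\leq C$ on the family, then $D$ may be taken polynomial in $C$.
\end{theorem}

We single out three special cases. Their multiplicity-one versions are due to Stembridge \cite{Ste01}, to Bessenrodt, Bowman and Paget \cite{BBP22}, and to Wildon \cite{Wil09} and Godsil and Meagher \cite{GM10}, respectively.

\begin{corollary}\label{cor:three}
A family of one of the following kinds has bounded multiplicities if and only if, for some $D$, each member satisfies the stated condition.
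\begin{enumerate}
\item Products $s_\bmu$: the tuple $\bmu$ is $D$-tame.
\item Plethysms $s_\nu\circ s_\mu$ with $|\mu|,|\nu|\geq2$: either $|\mu||\nu|\leq D$, or $|\mu|=2$ and $\nu$ is a row or a column, or $|\nu|=2$ and $(\mu,\mu)$ is $D$-tame.
\item Permutation characters $1_G\ind^{S_n}$: the group $G$ contains $B^\circ_{\lfloor n/2\rfloor}$, or $A_a\times A_b$ with $a+b\geq n-D$.
\end{enumerate}
\end{corollary}

Our methods also apply to much larger multiplicities. Define the \emph{width} $w(G)$ to be the least $w\geq1$ such that $G$ contains one of
\begin{itemize}
\item $A_{n_1}\times\dots\times A_{n_w}$ with $n_1+\dots+n_w=n$ (parts equal to $1$ are allowed),
\item $(B_h\times S_k)^+$ with $2h+k\geq n-w$,
\item $B_h^\circ$ with $2h\geq n-w$.
\end{itemize}

\begin{theorem}\label{thm:width}
There is an absolute constant $\varepsilon>0$ such that every $G\leq S_n$ of width $w$ satisfies
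\[
2^{\varepsilon w^{1/5}-1}\leq M(G)\leq(4n)^{w^2}.
\]
In particular, $M(G)\leq\exp((\log n)^{O(1)})$ on a family of subgroups if and only if $w(G)\leq(\log n)^{O(1)}$.
\end{theorem}

For transitive groups we can say more.

\begin{corollary}\label{cor:trans}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $\varepsilon>0$ such that every transitive $G\leq S_n$ has $M(G)\leq24$ or $M(G)\geq\varepsilon\sqrt n$.
\item We have $M(G)\leq n^{O(1)}$ on a family of transitive groups if and only if each member contains $B_{n/2}^\circ$, or $(A_{n/k})^k$ with $k$ bounded.
\end{enumerate}
\end{corollary}

The proofs use neither the classification of finite simple groups nor a computer. The constants are effective, but we do not compute them. Thus our results do not recover the exact lists for multiplicity one, and they do not decide multiplicity-freeness in the two families left open in \cite{Tur23}.

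\subsection{Background}

The study of multiplicity-free permutation characters of $S_n$ goes back to Saxl \cite{Sax81}. Two ideas from that line of work are basic for us. One is that a subgroup with small multiplicities has order not much less than $\sqrt{n!}$. The other is that coefficients do not decrease when rows or columns are inserted into a partition. This was shown for products in \cite{Ste01} and for plethysms by de Boeck, Paget and Wildon \cite{dBPW21}, and it is used systematically in \cite{Tur23}. To exclude multiplicity one it is enough to find a coefficient $2$ in a small case. Here we need obstructions of every size, together with uniform upper bounds wherever no obstruction exists.

Bounded multiplicity is a standard notion for other classes of groups. Kobayashi and Oshima \cite{KO13} characterised it for homogeneous spaces of real reductive groups, and Aizenbud and Avni \cite{AA19} studied it for spherical spaces over finite fields. In both settings the rank of the group is fixed. Pak, Panova and Yeliussizov \cite{PPY19} estimated the \emph{maximum} of $M(\rho)$ over the irreducible characters of a subgroup. We know of no earlier classification for symmetric groups with an arbitrary bound.

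\subsection{Outline}

In \S\ref{sec:prelim} we collect monotonicity results. The main one, Lemma~\ref{lem:pleth}(ii), bounds a power of a Schur function in terms of a single plethysm. Products of Schur functions are classified in \S\ref{sec:prod}, and characters induced from $B_h\times S_k$ are treated in \S\ref{sec:match}. In \S\ref{sec:orbits} we find the structure of an arbitrary group on its large orbits. The results above are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Constants implied by $O(\cdot)$, and those denoted by $K,K_0,K_1,\dots$, are absolute.

\subsection{Symmetric functions}

We follow \cite[Ch.~I]{Mac95}, and write $\ch(\rho)$ for the Frobenius characteristic of $\rho\ind^{S_n}$. We write $f\leq g$ if $g-f$ has non-negative Schur coefficients, and call $f$ \emph{positive} if it is the characteristic of a character. For positive $f$, let $M(f)$ be its largest Schur coefficient and let $\dim f$ be the degree of the corresponding character. The involution $\omega$ preserves $M$.

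Let $s_\theta^\perp$ be the adjoint of multiplication by $s_\theta$. It satisfies $s_\theta^\perp(fg)\geq(s_\theta^\perp f)g$ for positive $f$ and $g$. The operator $\partial=s_{(1)}^\perp$ is a derivation.

Pieces of a skew diagram are \emph{separated} if no two of them share a row or a column. The skew Schur function is then the product of those of the pieces, and it is unchanged if a piece is rotated by $180^\circ$. In particular, if $\lambda/\mu$ consists of $\deg g$ separated boxes, then $\langle s_\mu g,s_\lambda\rangle=\dim g$. Hence
\begin{equation}\label{eq:stair}
M(s_\mu g)\geq\dim g\quad\text{if $\mu$ has at least $\deg g$ distinct parts.}
\end{equation}

A partition is \emph{linear} if it is a single row or a single column.

\begin{theorem}[{\cite[Theorem~3.1 and Remark~3.5(a)]{Ste01}}]\label{thm:Stem}
A tuple of three or more non-empty partitions is not multiplicity-free. A pair $(\mu,\nu)$ of non-empty partitions is multiplicity-free if and only if, up to order, one of the following holds:
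\begin{enumerate}
\item $\mu$ is linear;
\item $\mu$ is a rectangle with two rows or two columns, and $\nu$ has two distinct parts;
\item $\mu$ is a rectangle, and $\nu$ is a rectangle or becomes one when a single row or column is deleted.
\end{enumerate}
\end{theorem}

The \emph{truncation} of a partition is obtained by reducing every class of more than three equal rows, or of more than three equal columns, to exactly three. The conditions of Theorem~\ref{thm:Stem} hold for a tuple if and only if they hold for the tuple of truncations.

\subsection{Minors}

A \emph{minor} of a partition is a partition obtained by deleting rows and columns. A minor of a tuple is obtained by passing to a minor in each entry. This is the relation $\to$ of \cite[\S2.3]{Tur23}. We write $t\bmu$ for the result of multiplying all parts of all entries by $t$.

Let $V$ be a complex vector space of large dimension with basis $v_1,v_2,\dots$. Let $\mathcal R=\bigoplus_\mu\mathcal R_\mu$ be the sum of the irreducible polynomial representations of $\mathrm{GL}(V)$, with the Cartan product $\mathcal R_\mu\otimes\mathcal R_\tau\to\mathcal R_{\mu+\tau}$. It is a subalgebra of a polynomial ring \cite[Ch.~8 and~9]{Ful97}, so its tensor powers are integral domains.

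\begin{lemma}\label{lem:minor}
Let $f,F$ and $g$ be positive.
\begin{enumerate}
\item If there are partitions $\tau_1,\dots,\tau_N$ with $\langle f,s_\lambda\rangle\leq\sum_j\langle F,s_{\lambda+\tau_j}\rangle$ for all $\lambda$, then $M(fg)\leq N\cdot M(Fg)$.
\item If $\bar\mu$ is a minor of $\mu$, then $M(s_{\bar\mu}g)\leq M(s_\mu g)$.
\item $M(fg)\geq M(f)M(g)$.
\item If $M(s_\bmu)\geq2$, then $M(s_{t\bmu})\geq t+1$. In particular, $M(s_{(t)}^3)\geq t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma~3.2]{Ste01} we have $\langle s_\lambda g,s_\xi\rangle\leq\langle s_{\lambda+\tau}g,s_{\xi+\tau}\rangle$. In (i) this gives $\langle fg,s_\xi\rangle\leq\sum_j\langle Fg,s_{\xi+\tau_j}\rangle$. Part (ii) follows from (i) for columns, and then from $\omega$ for rows. For (iii), note that $fg\geq M(f)M(g)s_\lambda s_\mu$ for some $\lambda$ and $\mu$. In (iv), take independent highest weight vectors $u,v$ of equal weight in $\bigotimes_i\mathcal R_{\mu^i}$. Binary forms split into linear factors, so the vectors $u^iv^{t-i}$ are independent.
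\end{proof}

Part (i) of the next lemma is essentially \cite[Theorem~1.2]{dBPW21}.

\begin{lemma}\label{lem:pleth}
Let $\nu\vdash k$ and let $g$ be positive.
\begin{enumerate}
\item If $\bar\mu$ is a non-empty minor of $\mu$, then $M((s_{\bar\nu}\circ s_{\bar\mu})g)\leq M((s_\nu\circ s_\mu)g)$ for some $\bar\nu\in\{\nu,\nu'\}$.
\item If $\bar\mu$ arises from $\mu$ by deleting $k-1$ equal columns or $k-1$ equal rows, then $M(s_{\bar\mu}^kg)\leq k!\,M((s_\nu\circ s_\mu)g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega(s_\nu\circ s_\mu)$ is $s_\nu\circ s_{\mu'}$ or $s_{\nu'}\circ s_{\mu'}$, it suffices to treat the deletion of columns of one length $c$. Let $W_\lambda(\mu)$ be the space of highest weight vectors of weight $\lambda$ in $\mathcal R_\mu^{\otimes k}$. If $e=\sum_\sigma e_\sigma\sigma\in\mathbb CS_k$ is a primitive idempotent for $\chi^\nu$, then $\dim eW_\lambda(\mu)=\langle s_\nu\circ s_\mu,s_\lambda\rangle$. In $\mathcal R_{(1^c)}$ put
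\[
p=v_1\wedge\dots\wedge v_c,\qquad q=v_1\wedge\dots\wedge v_{c-1}\wedge v_{c+1},
\]
and let $p_i,q_i$ be their copies in the $i$th factor of $\mathcal R^{\otimes k}$. Multiplication by $p_1\cdots p_k$ is an $S_k$-embedding of $W_\lambda(\bar\mu)$ in $W_{\lambda+(k^c)}(\bar\mu+(1^c))$. So (i) follows from Lemma~\ref{lem:minor}(i).

For (ii), let $\Phi$ be the graded space of polynomials in $y_1,\dots,y_k$ which have degree at most $k-1$ in each variable and are invariant under simultaneous translation. It is $S_k$-stable and contains $\prod_{i<j}(y_i-y_j-1)$. This product vanishes at every rearrangement of $(1,2,\dots,k)$ except the increasing one. Hence $\Phi$ restricts onto all functions on the $k!$ rearrangements. We can therefore choose homogeneous $\phi_1,\dots,\phi_{k!}\in\Phi$ with $\det(\sigma\phi_j)_{\sigma,j}\neq0$.

Now substitute the algebraically independent elements $y_i=q_i/p_i$. An upper unitriangular matrix fixes $p$ and adds a multiple of $p$ to $q$, so it translates all $y_i$ equally. Thus
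\[
z_j=(p_1\cdots p_k)^{k-1}\phi_j(y_1,\dots,y_k)\in\mathcal R_{((k-1)^c)}^{\otimes k}
\]
is a highest weight vector, of weight $\tau_j$ say. Consider the map
\[
W_\lambda(\bar\mu)\to\bigoplus_j eW_{\lambda+\tau_j}(\mu),\qquad
x\mapsto\bigl(e(xz_j)\bigr)_j=\Bigl(\sum_\sigma e_\sigma\,\sigma(x)\,\sigma(z_j)\Bigr)_j .
\]
It is injective because the matrix $(\sigma z_j)$ is invertible over the fraction field and $e\neq0$. Lemma~\ref{lem:minor}(i) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:label}
Let $\bmu$ be a label of $\rho$, in the notation of Definition~\ref{def:label}(i).
\begin{enumerate}
\item We have $\ch(\rho)\geq s_\kappa\prod_\mu(s_{\nu(\mu)}\circ s_\mu)$ for some $\kappa\vdash|\Omega_0|$. Here $\mu$ runs over the distinct entries of $\bmu$, and $\nu(\mu)$ is a partition of the number of occurrences of $\mu$.
\item Let $t\geq1$ be an integer and suppose that $|\Omega_i|\geq(t+r)^2$ for all $i\geq1$. Let $a$ be the number of entries whose first row has length at least $t+r$, and let $b=r-a$. Then
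\[
r!\,M(\rho)\geq t^{\lfloor a/3\rfloor+\lfloor b/3\rfloor}\geq t^{\lfloor(r-2)/3\rfloor}.
\]
The same holds with columns in place of rows.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the group of all permutations which permute $\Omega_1,\dots,\Omega_r$. It is a direct product of $\Sym(\Omega_0)$ and wreath products. By Mackey's formula, some irreducible constituent of $\rho\ind^W$ lies over $\chi^{\mu^1}\boxtimes\dots\boxtimes\chi^{\mu^r}$. The description of the characters of wreath products \cite[Ch.~4]{JK81} gives (i).

In (ii), each of the remaining $b$ entries has first column of length at least $t+r$. Use Lemma~\ref{lem:pleth}(i) to replace each $\mu$ with a row or column of length $t+|\nu(\mu)|-1$. Lemma~\ref{lem:pleth}(ii) then gives $r!\,M(\rho)\geq M(s_{(t)}^as_{(1^t)}^b)$, and Lemma~\ref{lem:minor}(iii) and (iv) apply.
\end{proof}

\subsection{Orders of subgroups}

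Praeger and Saxl \cite{PS80} proved that a primitive subgroup of $S_n$ which does not contain $A_n$ has order at most $4^n$. We also use
\begin{equation}\label{eq:grid}
(mk)!\geq m!^k\,k!^m,
\end{equation}
which holds because the row and column groups of a grid meet trivially. Part (i) below is a form of the order bound used in \cite{Sax81} and \cite[\S2.5]{Tur23}.

\begin{lemma}\label{lem:order}
Let $\rho$ be a character of $G\leq S_n$.
\begin{enumerate}
\item $\rho(1)\sqrt{n!}\leq e^{2\sqrt n}\,|G|\,M(\rho)$.
\item If $n=2h$ and $G\leq B_h$, then $\rho(1)\,|B_h:G|\leq e^{4\sqrt h}M(\rho)$.
\item If $n$ is sufficiently large, $G$ is transitive and $|S_n:G|<2^{n/4}$, then $G\geq A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $e^{4\sqrt n}$ partitions of $n$, so $\sum_\lambda\chi^\lambda(1)\leq e^{2\sqrt n}\sqrt{n!}$ by the Cauchy--Schwarz inequality. Comparing degrees gives (i). Part (ii) follows since $\sqrt{(2h)!}\geq|B_h|/\sqrt{2h+1}$. For (iii), by \eqref{eq:grid} the group $S_m\wr S_k$ with $m,k\geq2$ has index at least $k!^{m-1}\geq2^{mk/4}$. So $G$ is primitive, and the bound of Praeger and Saxl applies.
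\end{proof}

\section{Products of Schur functions with bounded coefficients}\label{sec:prod}

This section proves the following theorem. The restriction to small minors in (ii) is what later allows us to pass to wreath products.

\begin{theorem}\label{thm:prod}
\leavevmode
\begin{enumerate}
\item If $\bmu$ is $D$-tame, then $M(s_\bmu)$ is bounded in terms of $D$.
\item For each positive integer $C$ there is $B=B(C)$, polynomial in $C$, with the following property. If $M(s_{\bar\bmu})\leq C$ for every minor $\bar\bmu$ of $\bmu$ with at most $B$ boxes, then $\bmu$ is $B$-tame.
\end{enumerate}
\end{theorem}

\subsection{Upper bounds}

\begin{lemma}\label{lem:thin}
Suppose that $\kappa$ has at most $E$ distinct parts and that the tuple $\bth$ has at most $E$ rows in total. There is a set $I$ of at most $N=E(E+1)$ rows which contains $\lambda/\kappa$ for every constituent $s_\lambda$ of $s_\kappa s_\bth$. If, moreover, $(\kappa,\bth)$ can be made multiplicity-free by deleting at most $E$ columns, then $M(s_\kappa s_\bth)\leq N^{EN}$.
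\end{lemma}

\begin{proof}
By Young's rule, $\lambda/\kappa$ has at most $E$ boxes in each column. The columns of $\kappa$ have at most $E+1$ different lengths, counting zero, and this gives $I$.

Deleting all rows outside $I$ from both $\lambda$ and $\kappa$ does not change $s_{\lambda/\kappa}$. By Lemma~\ref{lem:minor}(ii) it preserves the last hypothesis. So we may assume that $\lambda$ and $\kappa$ have at most $N$ rows. The columns to be deleted then contain $e\leq EN$ boxes, and $s_\kappa s_\bth\leq fs_{(1)}^e$ with $f$ multiplicity-free. There are at most $N^e$ ways to remove $e$ boxes from $\lambda$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(i)]
Case (T1) is trivial. In (T2) we have $s_\bmu\leq s_{\mu^1}s_{(1)}^e$ with $e\leq D$, so $M(s_\bmu)\leq D!$.

In (T3) we have $s_\bmu\leq s_{R_1}s_{R_2}s_{(1)}^e$ with $e\leq D$. By Lemma~\ref{lem:minor}(ii) we may enlarge both rectangles to the same $R=(a^b)$. By \cite[Lemma~3.3(a)]{Sta86}, $s_R^2$ is the sum of the $s_\kappa$ with $\ell(\kappa)\leq2b$ and $\kappa_i+\kappa_{2b+1-i}=2a$ for $1\leq i\leq b$. Fix $\lambda\vdash 2ab+e$. For any such $\kappa\subseteq\lambda$, rows $i$ and $2b+1-i$ of $\lambda/\kappa$ together contain $e_i=\lambda_i+\lambda_{2b+1-i}-2a$ boxes. So there are at most $\prod_i(e_i+1)\leq2^e$ choices of $\kappa$, and $M(s_\bmu)\leq2^ee!$.

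In (T4) we insert full rows and columns, so that both entries arise from the same rectangle $R$. Then $s_\bmu\leq\partial^e(s_R^2)$ with $e\leq D$, and the same count applies with $\kappa\supseteq\lambda$.

In (T5) we have $r\leq D+2$. For $i\geq2$ let $\theta^i$ consist of the first $D$ rows of $\mu^i$ and $\eta^i$ of the other rows. With $E=D(D+2)$, the tuple $\bth$ has at most $E$ rows and $\bet$ has at most $E$ columns. Since $s_{\mu^i}\leq s_{\theta^i}s_{\eta^i}$,
\[
\langle s_\bmu,s_\lambda\rangle\leq\sum_\kappa\langle s_{\mu^1}s_\bth,s_\kappa\rangle\langle s_\kappa s_\bet,s_\lambda\rangle .
\]
The tuple $(\mu^1,\bth)$ arises from $\bmu$ by deleting rows, so Lemma~\ref{lem:thin} bounds the first factor. It also shows that every $\kappa$ which contributes agrees with $\mu^1$ outside a fixed bounded set $I$ of rows. Hence $\kappa$ has at most $D+|I|$ distinct parts, and $(\kappa,\bet)$ can be made multiplicity-free by deleting at most $D+|I|$ rows. The conjugate of Lemma~\ref{lem:thin} now bounds the second factor. Finally $0\leq\lambda_i-\kappa_i\leq E$ for all $i$, so at most $(E+1)^{|I|}$ terms are non-zero.
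\end{proof}

\subsection{Two large rectangles}

Let $R$ be a rectangle with $a$ columns and $b$ rows. Write $R[\gamma,\delta,\epsilon]$ for the partition obtained by attaching $\gamma$ below $R$, attaching $\delta$ to the right of $R$, and removing a rotated copy of $\epsilon$ from the bottom right corner of $R$. We require the \emph{margins} $a-\gamma_1-\epsilon_1$ and $b-\ell(\delta)-\ell(\epsilon)$ to be non-negative.

\begin{lemma}\label{lem:rect}
Let $R_1$ and $R_2$ be squares with sides $3d$ and $2d$. Let $\mu^i=R_i[\gamma^i,\delta^i,\epsilon^i]$ for $i=1,2$, where the six partitions have total size at most $d$. For positive $g$ and $\xi,\zeta\subseteq(d^d)$,
\[
M(s_{\mu^1}s_{\mu^2}g)\geq\Bigl\langle s_{\gamma^1}\cdot s_{\epsilon^1}^\perp\Bigl(g\,s_{\gamma^2}s_{\delta^2}\cdot s_{\epsilon^2}^\perp(s_{\delta^1}s_\xi)\Bigr),\,s_\zeta\Bigr\rangle .
\]
\end{lemma}

\begin{proof}
Let $\theta^c$ denote the complement of $\theta$ in $R_2$, and put $\lambda=R_1[\zeta,\xi^c,\varnothing]$. We take $s_{\lambda/\mu}=0$ when $\mu\not\subseteq\lambda$. The three pieces of $\lambda/\mu^1$ are separated, so $s_{\lambda/\mu^1}=s_{\zeta/\gamma^1}s_{\epsilon^1}s_{\xi^c/\delta^1}$. By the complement symmetry of Littlewood--Richardson coefficients,
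\[
s_{\xi^c/\delta^1}=\sum_\theta c_\theta s_{\theta^c},\qquad\text{where } s_{\delta^1}s_\xi=\sum_\theta c_\theta s_\theta .
\]
Each $\theta$ which occurs fits in a square of side $d+|\delta^1|$. Hence the pieces of $\mu^2/\theta^c$ are separated too, and $s_{\mu^2/\theta^c}=s_{\gamma^2}s_{\delta^2}s_{\theta/\epsilon^2}$. Therefore
\begin{align*}
\langle s_{\mu^1}s_{\mu^2}g,s_\lambda\rangle
&=\sum_\theta c_\theta\langle s_{\theta^c}^\perp(s_{\mu^2}g),\,s_{\epsilon^1}s_{\zeta/\gamma^1}\rangle\\
&\geq\sum_\theta c_\theta\langle g\,s_{\gamma^2}s_{\delta^2}s_{\theta/\epsilon^2},\,s_{\epsilon^1}s_{\zeta/\gamma^1}\rangle ,
\end{align*}
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(ii)]
Put $t=C+1$ and $d=2t+1$. Every minor used below has size bounded by a polynomial in $C$, and so does every tameness parameter that we obtain. We let $B$ exceed all these bounds. Since $M(s_{(1)}^{3t})\geq2^t$, we have $r<3t$. We use the following observation.
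\begin{itemize}
\item[$(*)$] If $\dim s_{\bar\bnu}\leq C$ for every minor $\bar\bnu$ of $\bnu$ with at most $2t$ boxes, then either $\bnu$ is a single linear partition or all its entries have size less than $t^2$.
\end{itemize}
Indeed, if the conclusion fails then, up to conjugation, some entry has a row of length at least $t$, and $\bnu$ has another row. So $\bnu$ has a minor $((t),(1))$, or a minor $((t,j))$ with $1\leq j\leq t$. Both have dimension at least $t$.

\emph{Case 1: some entry, say $\mu^1$, has at least $2t$ distinct parts.} The staircase $\sigma=(2t,2t-1,\dots,1)$ is then a minor of $\mu^1$. By \eqref{eq:stair}, we can apply $(*)$ to $(\mu^2,\dots,\mu^r)$. This gives (T1) or (T2).

From now on every entry has fewer than $2t$ distinct parts.

\emph{Case 2: two entries, say $\mu^1$ and $\mu^2$, contain the square of side $6td$.} Each of them has $3d$ equal rows and $3d$ equal columns which meet this square. Let $R_i$ have the length of these rows as its width and the length of these columns as its height. Then $\mu^i=R_i[\gamma^i,\delta^i,\epsilon^i]$ with both margins at least $3d$. Put
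\[
\mathbf P=(\gamma^1,\delta^1,\gamma^2,\delta^2,\mu^3,\dots,\mu^r),\qquad\mathbf N=(\epsilon^1,\epsilon^2).
\]
Choose any minors of $\mathbf P$ and $\mathbf N$ with at most $2t$ boxes in total. The partitions $\gamma^i,\delta^i,\epsilon^i$ occupy disjoint sets of rows and columns. So these choices are realised by a minor of $\bmu$ in which the rectangles are squares of sides $3d$ and $2d$, and Lemma~\ref{lem:rect} applies to it.

If $\mathbf P$ and $\mathbf N$ are both non-empty, keep one box of each and take $\xi=\zeta=\sigma$. The lower bound is $\langle\partial(s_{(1)}s_\sigma),s_\sigma\rangle=2t+1$ or $\langle s_{(1)}\partial s_\sigma,s_\sigma\rangle=2t$, a contradiction.

So one of them is empty; call the other $\bnu$. The operator in Lemma~\ref{lem:rect} is now multiplication by $s_{\bar\bnu}$ or its adjoint. Take $\xi$ and $\zeta$ to be, in the appropriate order, $\sigma$ and a partition obtained by adding separated boxes to $\sigma$. We get $\dim s_{\bar\bnu}\leq C$, so $(*)$ applies to $\bnu$. If all entries of $\bnu$ have size less than $t^2$, then (T3) or (T4) holds. If $\bnu$ is a single linear partition among the $\gamma^i,\delta^i,\epsilon^i$, then (T1) holds by Theorem~\ref{thm:Stem}(iii). If $\bnu$ is the linear partition $\mu^3$, then $|\mu^3|<t$, since otherwise $((t),(t),(t))$ or its conjugate is a minor of $\bmu$. Thus (T3) holds.

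\emph{Case 3: no entry other than $\mu^1$ contains the square of side $6td$.} From each entry delete every column whose length occurs fewer than $3C$ times in that entry. This removes at most $18t^3$ columns. Call the result $\tilde\bmu$, and let $\bnu$ be its truncation. Then $C\bnu$ is a minor of $\bmu$, and it has at most $3t\cdot C(6t)^2$ boxes. By Lemma~\ref{lem:minor}(iv), $\bnu$ is multiplicity-free, and hence so is $\tilde\bmu$. The same argument applies to rows, and (T5) holds.
\end{proof}

\section{Characters induced from $B_h\times S_k$}\label{sec:match}

Put $X_a^+=s_{(a)}\circ s_{(2)}$ and $X_a^-=s_{(1^a)}\circ s_{(2)}$. By \cite[\S I.8, Example~6]{Mac95} we have $X_a^\pm=\sum_\pi s_{\hat\pi}$, with the following conventions. For the sign $+$, the sum is over all $\pi\vdash a$, and $\hat\pi=2\pi$. For the sign $-$, it is over all $\pi\vdash a$ with distinct parts, and $\hat\pi$ has Frobenius symbol $(\pi_1,\pi_2,\ldots\mid\pi_1-1,\pi_2-1,\dots)$.

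We divide all boxes of the quadrant into \emph{pairs}. For the sign $+$ these are $\{(i,2j-1),(i,2j)\}$. For the sign $-$ they are $\{(i,j+1),(j,i)\}$ with $j\geq i$. In both cases $\hat\pi$ is a union of $|\pi|$ pairs. Adding one box to $\hat\pi$ creates no new pair, and for the sign $+$ neither does adding a vertical strip. So $X_a^-s_{(1)}$ and $X_a^+s_{(1^k)}$ are multiplicity-free, and all matching characters have $M=1$. This is known from \cite{IRS90,Tur23}.

\begin{lemma}\label{lem:pairs}
Let $\alpha$ be obtained from $\kappa\vdash j$ by adjoining a first row (sign $+$) or a first column (sign $-$) of length $a$. Let $f=s_\alpha\circ s_{(2)}$. Suppose that $d\geq\max(1,2j)$ and $a\geq3d^2$.
\begin{enumerate}
\item Some $\lambda$ with at least $d$ distinct parts has $\langle f,s_\lambda\rangle\geq j!$.
\item If $j\geq1$, then $M(f)>d-2j$.
\item If $1\leq t\leq d$, then $M(fs_{(2t)})\geq\binom dt(3d)^{-2j}$. For the sign $-$ the same bound holds for $M(fs_{(1^{2t})})$.
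\end{enumerate}
\end{lemma}

\begin{proof}
We omit the sign from $X_a^\pm$, and write $x_a$ for $s_{(a)}$ or $s_{(1^a)}$ accordingly. Young's and Pieri's rules give $x_as_\kappa\leq s_\alpha+x_{a+1}\partial s_\kappa$. Hence
\begin{equation}\label{eq:alt}
f\geq X_au-X_{a+1}v,\qquad\text{where } u=s_\kappa\circ s_{(2)},\quad v=(\partial s_\kappa)\circ s_{(2)} .
\end{equation}
Also, for positive $g$, the inclusion $\Sym^2V\oplus\Sym^2\mathbb C\subseteq\Sym^2(V\oplus\mathbb C)$ gives
\begin{equation}\label{eq:down}
\partial^2(g\circ s_{(2)})\geq s_{(2)}^\perp(g\circ s_{(2)})\geq(\partial g)\circ s_{(2)} .
\end{equation}

Call $\pi$ \emph{spaced} if it has $d$ parts and $\pi_i-\pi_{i+1}\geq3$ for $1\leq i\leq d$. Every integer which is at least $3d^2$ has a spaced partition. For such $\pi$, let $P_i$ be the pair removed from $\hat\pi$ when $\pi_i$ is decreased by one. It is a horizontal domino for the sign $+$, and two separated boxes for the sign $-$. For $0\leq l\leq d$ let $\lambda=\hat\pi+(1^l)$. The only pairs contained in $\lambda$ are those of $\hat\pi$. Moreover, the $l$ new boxes and the pairs $P_{l+1},\dots,P_d$ are separated from one another.

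(i) Take a spaced $\pi\vdash a$ and $l=2j$. Then $\langle X_{a+1}v,s_\lambda\rangle=0$, as $\lambda$ contains only $a$ pairs. On the other hand $\langle X_au,s_\lambda\rangle=\dim u\geq(2j)!/(2^jj!)\geq j!$. Now use \eqref{eq:alt}.

(ii) Take a spaced $\pi\vdash a+1$ and $l=2j-2$. Then $\langle X_{a+1}v,s_\lambda\rangle=\dim v$. For each $i>l$, the constituent $\hat\pi\setminus P_i$ of $X_a$ contributes at least $\langle u,s_{(1)}^ls_{(2)}\rangle$ to $\langle X_au,s_\lambda\rangle$. By \eqref{eq:down} this is at least $\dim v$. Hence $\langle f,s_\lambda\rangle\geq(d-l-1)\dim v>d-2j$.

(iii) Let $g$ be $s_{(2t)}$ or $s_{(1^{2t})}$, as in the statement, and take a spaced $\pi\vdash a+t$. Any $t$ of the pairs $P_i$ form a horizontal strip, which for the sign $-$ is also a vertical strip. So $\langle X_ag,s_{\hat\pi}\rangle\geq\binom dt$. By \eqref{eq:down} we have $X_ag\leq\partial^{2j}(fg)$. The partition $\hat\pi$ has at most $2d+1$ addable boxes, and adding a box increases this number by at most one. Thus $\langle\partial^{2j}(fg),s_{\hat\pi}\rangle\leq(3d)^{2j}M(fg)$.
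\end{proof}

\begin{proposition}\label{prop:match}
There is $K$ with the following property. Let $h=|\alpha|+|\beta|$ and $C=M(F_{\alpha,\beta}s_\mu)$, and let $L$ be an integer with $C<2^L$.
\begin{enumerate}
\item Suppose that $h\geq KL^4$ and $|\mu|\geq100L^2$. After possibly replacing $(\alpha,\beta,\mu)$ with $(\beta,\alpha,\mu')$, we have $\alpha_1\geq h-\sqrt h$, and $\mu$ has at most $10L^2$ boxes outside its first column.
\item If $h\geq KC^2$, then $\psi^{\alpha,\beta}\boxtimes\chi^\mu$ is a matching character.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $h$ is large and $C\leq e^{\sqrt h}$. So $\psi^{\alpha,\beta}(1)\leq e^{5\sqrt h}$ by Lemma~\ref{lem:order}(ii). This degree is the number of standard bitableaux of shape $(\alpha,\beta)$.

Let $a$ be the greatest length of a row or column of $\alpha$ or $\beta$. We claim that $a\geq h-\sqrt h/10$. If $a\leq h^{2/3}$, the hook formula gives degree at least $h!/(2h^{2/3})^h$, which is too large. So suppose that $a>h^{2/3}$ and $h-a\geq l$, where $l=\lceil\sqrt h/10\rceil$. Fill the first $l$ boxes of the longest line first. Its other $a-l$ boxes can then be interleaved freely with $l$ further boxes, taken in a fixed standard order. This gives at least $\binom al\geq h^{l/6}$ bitableaux, again too many. The claim follows.

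Since $\omega F_{\alpha,\beta}=F_{\beta,\alpha}$, we may assume that the longest line lies in $\alpha$. Lemma~\ref{lem:pairs} now applies with $j\leq\sqrt h/10$ and $d=\lfloor\sqrt h/2\rfloor$.

(i) Lemma~\ref{lem:pairs}(i) gives $j!<2^L$, so $j\leq L$. We may therefore apply the lemma again with $t=5L$ and $d=3t^2$. Here
\[
\binom dt(3d)^{-2j}\geq(3t)^{t-4j}>C .
\]
By Lemma~\ref{lem:pairs}(iii), $(2t)$ is not a minor of $\mu$, so $\mu_1<10L$. Hence $(1^{2t})$ is a minor of $\mu$, which excludes the sign $-$. Finally $\dim s_{(2^{L+1})}\geq2^L$. By Lemma~\ref{lem:pairs}(i) and \eqref{eq:stair}, the partition $(2^{L+1})$ is not a minor of $\mu$. So the second column of $\mu$ has length at most $L$.

(ii) Now $d-2j>C$, so $j=0$ by Lemma~\ref{lem:pairs}(ii). Apply Lemma~\ref{lem:pairs}(iii) with $t=1$. It shows that every constituent of $g=(s_\beta\circ s_{(1^2)})s_\mu$ has at most one column, and for the sign $-$ at most one box. But $g$ is induced from an irreducible character of $B_{|\beta|}\times S_{|\mu|}$, so it contains the sign character at most once. Hence $\dim g=1$. Either $\beta=\varnothing$ and $\mu=(1^k)$, or $\beta=(1)$ and $\mu=\varnothing$. This gives the matching characters.
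\end{proof}

\section{Large orbits}\label{sec:orbits}

In this section $G\leq S_n$, and $L$ is an integer with $M(G)<2^L$. For a $G$-invariant set $\Delta$ we write $G^\Delta$ for the group induced on $\Delta$. Lemma~\ref{lem:minor} shows that $M(G^\Delta)\leq M(G)$. It also shows that $G$ has fewer than $3L$ orbits, since $M(s_{(1)}^{3L})\geq2^L$. With $N=|\Delta|$, Lemma~\ref{lem:order}(i) gives
\begin{equation}\label{eq:small}
|G^\Delta|\leq2^{-N/8}\sqrt{N!}\quad\Longrightarrow\quad N=O(L).
\end{equation}
For large $N$ the hypothesis holds if $|G^\Delta|\leq\lfloor N/2\rfloor!$ or $|G^\Delta|\leq4^NN^{N/3}$.

For $h\geq5$ we have $B_h^\circ=E\rtimes A_h$, where $E$ is the even weight subgroup of the base group $\mathbb F_2^h$. This group is perfect. As $B_h/E\cong C_2\times S_h$, a subgroup of $B_h$ contains $B_h^\circ$ as soon as it contains $E$ and its image in $S_h$ contains $A_h$.

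\begin{proposition}\label{prop:trans}
There are $K_0\geq1$ and $K_1\geq16K_0$ such that, if $G$ is transitive and $n\geq K_1L$, then one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $A_m^k\leq G\leq S_m\wr S_k$ with $n=mk$ and $k\leq K_0L$;
\item $B_h^\circ\leq G\leq B_h$ with $n=2h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a system of $k$ blocks of minimal size $m\geq2$, allowing $k=1$. The stabiliser of a block induces a primitive group $P$ on it.

Suppose that $m\geq3$. Some irreducible character of $S_m\wr S_k$ has $M<2^L$. Its characteristic is $\prod_i(s_{\nu^i}\circ s_{\mu^i})$ with $\mu^i\vdash m$ and $\sum_i|\nu^i|=k$. Each $\mu^i$ has a minor of size $3$ or $4$. By Lemma~\ref{lem:pleth}(i), we obtain a character with $M<2^L$ of a subgroup of order at most $24^kk!$ in $S_N$, where $3k\leq N\leq4k$. Lemma~\ref{lem:order}(i) gives $\sqrt{k!}\leq e^{4\sqrt k}24^k2^L$. So $k\leq K_0L$, and then $m\geq16$.

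Let $Z$ be the kernel of $G$ on the set of blocks. If $P\not\geq A_m$ or $Z=1$, then $|G|\leq4^nk!$, contradicting \eqref{eq:small} when $K_1$ is large. So $Z$ induces at least $A_m$ on each block. Thus $Z\cap A_m^k$, which contains $[Z,Z]$, is subdirect in $A_m^k$. By Scott's lemma \cite[p.~328]{Sco80} it is a direct product of diagonal subgroups. Their supports are permuted transitively by $G$. If $Z\cap A_m^k\neq A_m^k$, then $k\geq2$ and $|G|\leq m!^{k/2}2^kk!$. By \eqref{eq:grid},
\[
\sqrt{n!}/|G|\geq k!^{m/2-1}2^{-k}\geq2^{n/4-3k/2}\geq2^{n/8},
\]
which again contradicts \eqref{eq:small}. So (a) holds.

For $m=2$ we follow \cite[p.~342]{Sax81}. Put $h=k$. By Lemma~\ref{lem:order}(ii), $|B_h:G|<2^{h/4}$ when $K_1$ is large. So the image of $G$ in $S_h$ contains $A_h$ by Lemma~\ref{lem:order}(iii), and $G\cap\mathbb F_2^h$ contains a non-constant vector. Adding to it its image under a suitable $3$-cycle gives a vector of weight two. Hence $G\geq E$ and (b) holds.
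\end{proof}

We take $K_1$ large enough for the next proof too. For an orbit $\Delta$ with $|\Delta|\geq K_1L$, let $P_\Delta$ be the normal subgroup $A_m^k$ or $B_h^\circ$ of $G^\Delta$ given by the proposition. Suppose that $Z$ is a normal subgroup of $G^\Delta$ which does not contain $P_\Delta$. Then
\begin{equation}\label{eq:normal}
Z=1\ \text{ in case (a)},\qquad Z\leq\mathbb F_2^h\ \text{ in case (b)}.
\end{equation}
Indeed, in (a) the subgroup $A_m^k$ is minimal normal and has trivial centraliser. In (b), a non-trivial image of $Z$ in $S_h$ would contain $A_h$, and then $Z\geq[Z,E]=E$.

We call an orbit \emph{large} if it has at least $(K_1L)^2$ points.

\begin{proposition}\label{prop:glue}
If $\Delta$ is a large orbit, then $G$ contains $P_\Delta$, acting trivially outside $\Delta$.
\end{proposition}

\begin{proof}
The group $P_\Delta$ has a composition factor $A_m$ with $m\geq K_1L$, where $m=h$ in case (b). Let $\Gamma$ be another orbit, $H=G^{\Delta\cup\Gamma}$ and $N=|\Delta|+|\Gamma|$. Let $Z$ and $W$ be the kernels of $H$ on $\Gamma$ and on $\Delta$, respectively. They are normal in $G^\Delta$ and $G^\Gamma$, respectively, and $G^\Delta/Z\cong G^\Gamma/W$. Call this quotient $Q$.

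We claim that $Z\geq P_\Delta$. If not, then $A_m$ is a section of $Q$ by \eqref{eq:normal}. So $|\Gamma|\geq m$, and Proposition~\ref{prop:trans} applies to $G^\Gamma$. The group $G^\Gamma/P_\Gamma$ has order at most $4$ or embeds in $S_2\wr S_k$ with $k\leq K_0L<m$. It therefore has no section $A_m$, and $W\not\geq P_\Gamma$. Thus \eqref{eq:normal} holds for both $Z$ and $W$. There are three cases.
\begin{itemize}
\item Both orbits are in case (a). Then $H$ is faithful on each, so $|H|\leq\lfloor N/2\rfloor!$.
\item Exactly one orbit, of size $2h$, is in case (b). Then $H$ is faithful on it, so $|H|\leq2^hh!$. Since $A_h$ is a section of $Q$, we have $N\geq3h$.
\item Both orbits are in case (b). Then $Q$ has just one non-abelian composition factor, so both have the same size $2h$. Here $|H|\leq4^hh!$ and $N=4h$.
\end{itemize}
Each case contradicts \eqref{eq:small}, and the claim is proved.

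So the kernel of $G$ on any other orbit induces at least $P_\Delta$ on $\Delta$. The commutator of two normal subgroups lies in their intersection, and $P_\Delta$ is perfect. Hence the intersection of all these kernels also induces at least $P_\Delta$.
\end{proof}

A large orbit in case (b) is a \emph{matching orbit}. By the \emph{blocks of $G$} we mean the sets of size $m$ into which the large orbits in case (a) are divided. Thus $G$ permutes its blocks and contains the alternating group on each of them. There are $O(L^2)$ blocks, and the orbits which are not large cover $O(L^3)$ points.

\begin{proposition}\label{prop:rest}
There is $K_2$ with the following property. Suppose that $G$ has a matching orbit $\Gamma$ of size $2h$, and that both $h$ and $k=n-2h$ are at least $K_2L^4$. Then $G$ has an orbit $\Delta\neq\Gamma$ with $|\Delta|\geq k-50L^2$ such that $G\geq(B_h\times\Sym(\Delta))^+$.
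\end{proposition}

\begin{proof}
Let $H\leq S_k$ be the group induced on the complement of $\Gamma$, and let $e=10L^2$. Some irreducible character $\psi^{\alpha,\beta}\boxtimes\sigma$ of $B_h\times H$ has $M<2^L$. By Proposition~\ref{prop:match}(i), each constituent $\chi^\mu$ of $\sigma\ind^{S_k}$ has at most $e$ boxes outside its first row or outside its first column. Up to tensoring with the sign, these characters occur in the permutation character on $e$-tuples. Each has multiplicity at most $\chi^\mu(1)$ in $\sigma\ind^{S_k}$. Hence
\[
|S_k:H|\leq\sum_\mu\chi^\mu(1)^2\leq2k^{2e}<\binom k{5e},
\]
where we used $k\geq(5e)^2$. So no $H$-invariant set has size between $5e$ and $k-5e$, and $H$ has an orbit $\Delta$ with more than $k-5e$ points. The index of $G^\Delta$ in $\Sym(\Delta)$ is at most $2k^{2e}<2^{|\Delta|/4}$. Lemma~\ref{lem:order}(iii) and Proposition~\ref{prop:glue} show that $G\geq\Alt(\Delta)$.

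Let $Y=B_h\times\Sym(\Delta)$. We now know that $G\cap Y\geq[Y,Y]$. It remains to show that a linear character $\eta$ of $Y$ which is trivial on $G\cap Y$ is trivial or the sign. Take $\rho$ with $M(\rho)<2^L$, and take $\chi=\psi^{\alpha,\beta}\boxtimes\chi^\mu$ having a common constituent with $\rho$ on $G\cap Y$. The character $\chi\eta$ has the same property. As in the proof of Lemma~\ref{lem:label}(i), Mackey's formula gives $M(\chi),M(\chi\eta)\leq M(\rho)$, where both characters are induced to $\Sym(\Gamma\cup\Delta)$. So both satisfy the conclusion of Proposition~\ref{prop:match}(i).

The linear characters of $Y$ are generated by three which, respectively, conjugate both $\alpha$ and $\beta$, exchange $\alpha$ and $\beta$, and conjugate $\mu$. The only non-trivial combination which preserves that conclusion is $(\alpha,\beta,\mu)\mapsto(\beta,\alpha,\mu')$. It comes from the sign.
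\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $L$ be least with $M(G)<2^L$. If $G$ has a matching orbit with $h\geq K_2L^4$, then $w=O(L^4)$ by Propositions~\ref{prop:glue} and~\ref{prop:rest}. Otherwise the $O(L^2)$ blocks of $G$ cover all but $O(L^5)$ points, so $w=O(L^5)$. This is the lower bound.

A Young subgroup with $w$ factors has at most $(n+1)^{w^2}$ double cosets. By Mackey's formula its linear characters have $M\leq(n+1)^{w^2/2}$. Hence $M(A_{n_1}\times\dots\times A_{n_w})\leq2^w(n+1)^{w^2/2}$. For the other two kinds of groups, restricting a linear matching character gives $M\leq4n^w$.
\end{proof}

The other results rest on the following dichotomy.

\begin{proposition}\label{prop:dich}
There is $K_3$ such that, if $\rho$ is an irreducible character of $G\leq S_n$ with $M(\rho)\leq C$, then one of the following holds.
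\begin{enumerate}
\item The pair $(G,\rho)$ satisfies Theorem~\ref{thm:pairs}(ii), and $G$ contains $B_h^\circ$ and is of matching type.
\item For any $T\geq K_3C^2$, let $\Omega_1,\dots,\Omega_r$ be the blocks of $G$ of size greater than $T$, and let $\Omega_0$ be the set of remaining points. Then $r\leq4$ and $|\Omega_0|=O(T)$. In every label of $\rho$, at most two entries have first row of length at least $\sqrt T$, and at most two have first column of length at least $\sqrt T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \S\ref{sec:orbits} with the least $L$ such that $C<2^L$. Suppose first that $G$ has a matching orbit with $h\geq KC^2$, and let $Y=B_h\times S_k$ with $k=n-2h$. By Proposition~\ref{prop:match}(ii), $\rho\ind^Y$ is a sum of matching characters. If $k\leq1$, then (i) holds because $G\geq B_h^\circ$. If $k\geq2$, there are only two matching characters. They are linear and differ by the sign, and each occurs at most once in $\rho\ind^Y$. So $G$ is $Y$ or $Y^+$, and (i) holds again.

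Now suppose that there is no such orbit. If some matching orbit has $h\geq K_2L^4$, the other matching orbits cover $O(L^4)$ points by Proposition~\ref{prop:rest}. If none does, the matching orbits cover $O(L^5)$ points. In either case $O(C^2)$ points lie outside the blocks of $G$.

Let $r_0=O(L^2)$ be the number of blocks, and let $t$ be the least integer greater than $r_0^5\sqrt C$. Let $r$ be the number of blocks of size at least $(t+r_0)^2$, and suppose that $r\geq8$. Then $e=\lfloor(r-2)/3\rfloor$ satisfies $e\geq2$ and $r\leq5e$. Lemma~\ref{lem:label}(ii) gives $t^e\leq r^{5e}C$, contradicting the choice of $t$. So all but at most seven blocks have size $O(L^{20}C)$. These smaller blocks cover $O(L^{22}C)=O(C^2)$ points.

For large $K_3$, it follows that $r\leq7$ and $|\Omega_0|=O(T)$ in the notation of (ii). If three entries of a label had first row of length at least $\sqrt T$, Lemma~\ref{lem:label}(ii) would give $7!\,C\geq\lfloor\sqrt T\rfloor-7$. This is false for large $K_3$, and the same argument applies to columns. Every entry has a row or a column of length at least $\sqrt T$, so $r\leq4$.
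\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For the lower bound, apply Proposition~\ref{prop:dich} with $C=M(\rho)=M(G)$. In case (i) the defect is $0$. In case (ii) take $T=K_3C^2$. It suffices to find a subgroup $H_{a,b,c,d}$ of $G$ with $a+b+c+d=n-|\Omega_0|$.

Let $Y=\prod_{i\geq1}\Sym(\Omega_i)$. The group $G\cap Y$ consists of all elements of $Y$ whose vector of signs lies in some subspace $\Sigma\leq\mathbb F_2^r$. For $y\in\Sigma^\perp$, conjugating those entries of a label for which $y_i=1$ gives another label. Fix a label $\bmu$, and put $x_i=0$ if $\mu^i_1\geq\sqrt T$ and $x_i=1$ otherwise. By Proposition~\ref{prop:dich}(ii), each word of $x+\Sigma^\perp$ has at most two zeros and at most two ones.
\begin{itemize}
\item If $r\leq2$, we can take $b=d=0$.
\item If $r=3$, then $x\notin\Sigma^\perp+\langle111\rangle$. So $\Sigma$ contains a word of weight two, and we can take $d=0$.
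\item If $r=4$, all words of $x+\Sigma^\perp$ have weight two. So $\Sigma^\perp+\langle1111\rangle$ consists of even words and omits $x$. After reordering, it lies in the self-dual space $\langle1100,0011\rangle$. Hence $\Sigma$ contains this space, as required.
\end{itemize}

For the upper bound, note that a group of matching type has $M(G)\leq4$, by restricting a linear matching character. So let $G\geq H_{a,b,c,d}$ with $D=n-a-b-c-d$. Restrict $1\boxtimes\sgn\boxtimes1\boxtimes\sgn$ to $H_{a,b,c,d}$. The induced character is $s_{(1)}^D$ times a sum of at most four products of the form $s_{(p)}s_{(q)}s_{(1^u)}s_{(1^v)}$.

The coefficient of $s_\lambda$ in such a product is at most the number of ways to build $\lambda$ by adding vertical strips of sizes $u$ and $v$ to a partition of $p+q$ with at most two rows. Such a way is determined by which of the first two rows each strip meets. This is a subset of size $\lambda_1+\lambda_2-p-q$ of a four-element set, so the coefficient is at most $6$. Moreover $\lambda_3\leq2$, so $\lambda$ has at most four removable boxes. After $i$ more boxes are added it has at most $4+i$. Hence $M(G)\leq24\cdot5\cdot6\cdots(D+4)=(D+4)!$.
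\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
An irreducible character induced from a subgroup of index $N$ has at most $N$ irreducible constituents, counted with multiplicity. So $M(\rho)\leq4$ in case (ii). In case (i), let $\theta$ be an irreducible constituent of $\rho\res_{G\cap Y}$. Then $\theta\ind^Y$ has at most $16$ constituents, and all of them are given by labels of $\rho$. Thus $\ch(\rho)\leq\ch(\theta)$, which is a sum of at most $16$ products $s_\bmu s_{(1)}^{|\Omega_0|}$. Theorem~\ref{thm:prod}(i) bounds these.

Conversely, let $M(\rho)\leq C$. We may assume that Proposition~\ref{prop:dich}(ii) holds. Take $B=B(4C)$ from Theorem~\ref{thm:prod}(ii) and $T=\max(K_3C^2,B^2)$. Let $\bmu$ be a label. No partition occurs three times in it. Let $\bmu^*$ be $\bmu$, followed by a single $(1)$ if $\Omega_0\neq\varnothing$.

Consider a minor $\bar\bmu$ of $\bmu^*$ with at most $B$ boxes. Suppose that $\mu$ occurs twice in $\bmu$. Its two minors in $\bar\bmu$ together use at most $B$ rows and at most $B$ columns of $\mu$. As $|\mu|>B^2$, some row or column of $\mu$ is used by neither. Delete it, and apply Lemma~\ref{lem:pleth}(ii) with $k=2$ to the corresponding factor in Lemma~\ref{lem:label}(i). This happens at most twice. With Lemma~\ref{lem:minor}(ii) we obtain $M(s_{\bar\bmu})\leq4C$. Hence $\bmu^*$ is $B$-tame.

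It remains to append the other copies of $(1)$ when $\Omega_0\neq\varnothing$. This preserves (T2), (T3) and (T5) if the parameter is increased by $|\Omega_0|$. A tuple which contains $(1)$ and satisfies (T1) or (T4) also satisfies (T2). So (i) holds with $D=O(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Part (i) follows from Theorem~\ref{thm:prod} and Lemma~\ref{lem:minor}(ii).

In (ii), sufficiency follows from the formulae for $X_a^\pm$, and from $s_\nu\circ s_\mu\leq s_\mu^2$ for $|\nu|=2$. For $|\mu|=2$, necessity is Proposition~\ref{prop:match}(ii). For $|\mu|\geq3$ apply Theorem~\ref{thm:pairs} to $S_{|\mu|}\wr S_{|\nu|}$. This group is transitive and preserves no perfect matching. So for large $n$ case (i) holds, $\Omega_0$ is empty, and the $\Omega_i$ are the natural blocks. The only label is $(\mu,\dots,\mu)$, and Lemma~\ref{lem:label}(ii) forces $|\nu|=2$.

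For (iii), apply Proposition~\ref{prop:dich} to $1_G$. In its case (i) the trivial character is a matching character, so $k\leq1$. In its case (ii) some label consists of rows, so $r\leq2$. Conversely, the trivial character of $B^\circ_{\lfloor n/2\rfloor}$ has $M\leq4$. That of $A_a\times A_b$ has $M\leq(D+4)!$ by the count in the proof of Theorem~\ref{thm:groups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
In the proof of Theorem~\ref{thm:groups}, the set $\Omega_0$ is $G$-invariant and has $O(M(G)^2)$ points. So if $G$ is transitive, either $\dft(G)=0$ or $n=O(M(G)^2)$. This gives (i).

Sufficiency in (ii) follows from Theorem~\ref{thm:width}. For necessity we may assume that $n$ is large, and apply Proposition~\ref{prop:trans} with $L=O(\log n)$. In its case (a) we have $k=O(\log n)$. Lemma~\ref{lem:label}(ii) with $t=\lceil n^{1/3}\rceil$ gives $k!\,M(G)\geq t^{\lfloor(k-2)/3\rfloor}$. Since $k!=n^{o(k)}$, the number $k$ is bounded.
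\end{proof}

\begin{example}\label{ex:sharp}
Let $m=t^2$ be large and $G=A_m\wr S_3$. The subgroup $A_m^3$ has a character with characteristic $s_{(t^t)}(s_{(m)}+s_{(1^m)})^2$. Each of $s_{(t^t)}s_{(m)}$ and $s_{(t^t)}s_{(1^m)}$ has $t+1$ constituents, so $M(G)\leq4(t+1)$.

On the other hand, all perfect subgroups of $G$ lie in $A_m^3$, so $G$ is not of matching type. Every $3$-cycle of $G$ lies in one block, and no element of $G$ acts as a transposition on each of two blocks. So $(S_a\times S_b)^+\leq G$ forces $a+b\leq m+2$, and $\dft(G)\geq m-4$. Thus $M(G)$ has order exactly $\sqrt n$, and the square roots in Theorem~\ref{thm:groups} and Corollary~\ref{cor:trans}(i) are best possible.
\end{example}

\begin{thebibliography}{dBPW21}

\bibitem[AA19]{AA19}
A.~Aizenbud and N.~Avni.
Bounds on multiplicities of spherical spaces over finite fields.
\emph{J. Pure Appl. Algebra}, 223, 2019.

\bibitem[BBP22]{BBP22}
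C.~Bessenrodt, C.~Bowman, and R.~Paget.
The classification of multiplicity-free plethysms of Schur functions.
\emph{Trans. Amer. Math. Soc.}, 375(7):5151--5194, 2022.

\bibitem[dBPW21]{dBPW21}
M.~de~Boeck, R.~Paget, and M.~Wildon.
Plethysms of symmetric functions and highest weight representations.
\emph{Trans. Amer. Math. Soc.}, 374(11):8013--8043, 2021.

\bibitem[Ful97]{Ful97}
W.~Fulton.
\emph{Young tableaux}.
Cambridge University Press, 1997.

\bibitem[GM10]{GM10}
C.~Godsil and K.~Meagher.
Multiplicity-free permutation representations of the symmetric group.
\emph{Ann. Comb.}, 13(4):463--490, 2010.

\bibitem[IRS90]{IRS90}
N.~F.~J. Inglis, R.~W. Richardson, and J.~Saxl.
An explicit model for the complex representations of $S_n$.
\emph{Arch. Math. (Basel)}, 54(3):258--259, 1990.

\bibitem[JK81]{JK81}
G.~James and A.~Kerber.
\emph{The representation theory of the symmetric group}.
Addison-Wesley, 1981.

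\bibitem[KO13]{KO13}
T.~Kobayashi and T.~Oshima.
Finite multiplicity theorems for induction and restriction.
\emph{Adv. Math.}, 248:921--944, 2013.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[PPY19]{PPY19}
I.~Pak, G.~Panova, and D.~Yeliussizov.
Bounds on the largest Kronecker and induced multiplicities of finite groups.
\emph{Comm. Algebra}, 47, 2019. arXiv:1804.04683.

\bibitem[PS80]{PS80}
C.~E. Praeger and J.~Saxl.
On the orders of primitive permutation groups.
\emph{Bull. London Math. Soc.}, 12(4):303--307, 1980.

\bibitem[Sax81]{Sax81}
J.~Saxl.
On multiplicity-free permutation representations.
In \emph{Finite geometries and designs}, London Math. Soc. Lecture Note Ser.~49, pages 337--353. Cambridge University Press, 1981.

\bibitem[Sco80]{Sco80}
L.~L. Scott.
Representations in characteristic $p$.
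In \emph{The Santa Cruz conference on finite groups}, Proc. Sympos. Pure Math.~37, pages 319--331. Amer. Math. Soc., 1980.

\bibitem[Sta86]{Sta86}
R.~P. Stanley.
Symmetries of plane partitions.
\emph{J. Combin. Theory Ser. A}, 43(1):103--113, 1986.

\bibitem[Ste01]{Ste01}
J.~R. Stembridge.
Multiplicity-free products of Schur functions.
\emph{Ann. Comb.}, 5(2):113--121, 2001.

\bibitem[Tur23]{Tur23}
P.~Turek.
Multiplicity-free induced characters of symmetric groups.
arXiv:2309.07761, 2023.

\bibitem[Wil09]{Wil09}
M.~Wildon.
Multiplicity-free representations of symmetric groups.
\emph{J. Pure Appl. Algebra}, 213(7):1464--1477, 2009.

\end{thebibliography}
\end{document}
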